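\documentclass[12pt]{article}

\usepackage[letterpaper,textwidth=14.5cm,centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,array,tabularx}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}[thm]{Result}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{Deep Gordian links in the\\Gehring ropelength problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
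A link in $\R^3$ is thick if distinct components are at least distance $1$ apart. We study how much total length is needed to deform one thick link into another. First we construct thickly embedded, topologically split links of length $\ell\to\infty$ which need additional rope of order exactly $\ell^{1/3}$ to be split, even if components may trade length and pass through themselves. Then we show that every link homotopy class with at least two components contains Gordian pairs. In fact, there is a universal $c>0$ such that, for all large $\ell$, the class contains at least $e^{c\ell}$ local, non-global minima for Gehring ropelength of length at most $\ell$, no two of which can be joined through thick links of length at most $(1+c)\ell$. These results strengthen the two main theorems of Bauermeister, who proved a barrier of about $0.024$ for a split link and found non-global minima in the classes with two components.
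\end{abstract}

\section{Introduction}

Coward and Hass \cite{CH} showed in 2015 that a link made of real rope can be stuck although it is topologically split. In their model every component keeps its own length. A more permissive model bounds only the sum of the lengths, so that one component may grow while another shrinks. This is called \emph{length trading}. Kusner and Kusner \cite{KK} found two configurations of one link which cannot be deformed into each other in this model, and named them a \emph{Gordian pair}. Bauermeister \cite{B} then found a split link which stays stuck under length trading.

The Gehring ropelength problem \cite{CFKSW} relaxes the thickness constraint as well. Different components stay at unit distance, but a component may touch and cross itself, and one minimizes total length in a link homotopy class. Bauermeister \cite{B} proved that this problem has local minima which are not global in each class with two components.

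These examples show that the length functional has wells. They leave open whether the wells can be deep, how many there are, and which link homotopy classes have them. We address these three questions.

Section~\ref{sec:results} states our results and Section~\ref{sec:overview} compares them with earlier work. Section~\ref{sec:prelim} fixes definitions, and Section~\ref{sec:bounds} quotes the length estimates we need. Section~\ref{sec:split} constructs the split links. Section~\ref{sec:classes}, which is independent of it, treats arbitrary link homotopy classes.

\section{Main results}\label{sec:results}

The \emph{height} of a path of thick links is the supremum of the total length along it. The other terms are defined in Section~\ref{sec:prelim}.

\begin{result}[Theorem~\ref{thm:split}]\label{res:split}
There are $c,c'>0$ and thickly embedded, isotopically split links $L$ of arbitrarily large length $\ell$ such that every path of thick links from $L$ to a separated link has height greater than $\ell+c\,\ell^{1/3}$. Height $\ell+c'\ell^{1/3}$ suffices to split $L$.
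\end{result}

So no fixed amount of spare rope undoes all split links. All components of our examples are planar convex curves, and the proof uses no numerical computation.

\begin{result}[Theorem~\ref{thm:classes}]\label{res:classes}
There is a universal $c>0$ with the following property. For every link homotopy class with at least two components and all sufficiently large $\ell$, the class contains at least $e^{c\ell}$ thick links of length at most $\ell$ which are sinks and non-global local minima for ropelength. Every path of thick links joining two of them has height greater than $(1+c)\ell$.
\end{result}

The class with one component has no Gordian pairs, since a single curve can be shrunk to a point. Hence a link homotopy class contains a Gordian pair if and only if it has at least two components. The exponential order of the count is optimal (Proposition~\ref{prop:count}). For the unlink we also obtain the following.

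\begin{result}[Corollary~\ref{cor:unlink}]
There are arbitrarily long thick links $L$ in the homotopy class of the $2$-component unlink which cannot be split with total length at most $(1+c)\len(L)$.
\end{result}

\section{Overview of existing results about Gordian pairs}\label{sec:overview}

The split link of Coward and Hass \cite{CH} and the unlinks of Ayala and Hass \cite{AH} are Gordian when the length of each component is fixed. So are the earlier unlinks of Ayala \cite{A}, under a stronger curvature bound. With length trading, the examples known to us are those of Kusner and Kusner \cite{KK} and Bauermeister \cite{B}. Bauermeister's split link has four components and length about $31.109$, and he proves that splitting it takes length at least $8\pi+6\approx31.133$. For his local minima he gives no estimate of depth. Table~\ref{tab} compares his results with ours.

\begin{table}[ht]
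\small\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabularx}{\textwidth}{|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|>{\raggedright\arraybackslash}X|}
\hline
With length trading and homotopies & Bauermeister \cite{B} & This paper\\
\hline
Extra rope needed to split a thickly embedded split link & at least about $0.024$, with $4$ components & of order $\ell^{1/3}$, with many components\\
\hline
Classes with non-global local minima & all with $2$ components & all with at least $2$ components\\
\hline
Number of wells in a class & not estimated & at least $e^{c\ell}$\\
\hline
Depth of these wells & not estimated & at least $c\,\ell$\\
\hline
\end{tabularx}
\caption{Known and new results. Here $\ell$ bounds the total length.}\label{tab}
\end{table}

Result~\ref{res:split} has an analogue for diagrams. Lunel, de Mesmay and Spreer \cite{LMS} found diagrams of split links which need arbitrarily many additional crossings to be split. There, as here, an unknot has to sweep over a wide object.

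Our results have two limitations. The number of components in Result~\ref{res:split} grows with $\ell$, and the links in Result~\ref{res:classes} are not claimed to be thickly embedded. We therefore do not settle whether a thickly embedded $2$-component split link or unlink can be Gordian under length trading.

\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{B}. A \emph{link} is a tuple $L=(C_1,\dots,C_n)$ of continuous closed curves $\R/\Z\to\R^3$ with disjoint images. The curves need not be injective. The \emph{ropelength} $\len(L)$ is the sum of their lengths. Links carry the supremum distance $\|L-L'\|$, and a \emph{link homotopy} is a continuous path of links. We write $N_\rho(S)$ for the closed $\rho$-neighborhood of $S$, $\conv(S)$ for its convex hull, and $\link$ for linking number.

\begin{defin}
A link is \emph{thick} if $\dist(C_i,C_j)\ge1$ for $i\ne j$. It is \emph{thickly embedded} if it is $\mathcal C^1$ and its open normal tube of radius $\frac12$ is embedded. It is \emph{separated} if its components can be divided into two non-empty groups with disjoint convex hulls.
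\end{defin}

\begin{defin}
The \emph{height} of a path $(L_t)$ of thick links is $\sup_t\len(L_t)$. A \emph{thick homotopy} is a path of thick links of height $\len(L_0)$. Two link homotopic thick links form a \emph{Gordian pair} if no thick homotopy leads from either one to the other.
\end{defin}

\begin{defin}
A thick link is a \emph{local minimum} if no sufficiently close thick link is shorter, and a \emph{global minimum} if no thick link in its homotopy class is shorter. It is a \emph{sink} if no thick homotopy leads from it to a shorter link.
\end{defin}

Thick links with $\|L-L'\|<\frac12$ are link homotopic by linear interpolation. We also need a normal form.

\begin{lem}\label{lem:normal}
A thick $n$-component link of length at most $\ell$ can be moved into $[0,\ell+2n]^3$, with every component parametrized at constant speed, by a path of thick links of constant length. The path consists of reparametrizations and translations, and components at distance less than $2$ are translated together.
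\end{lem}

\begin{proof}
Interpolate linearly between the given parameter and normalized arclength. The projection of the link to a coordinate axis consists of at most $n$ intervals of total length at most $\ell$. Shorten each gap longer than $2$ to length $2$ by translating everything on one side of it. Do this for all three axes, and then translate the whole link.
\end{proof}

\section{Bounds on ropelength}\label{sec:bounds}

We use three known estimates. The first solves the original Gehring problem; see \cite[Section 1]{CFKSW} and \cite[Theorem 5.1]{B}.

\begin{thm}\label{thm:gehring}
Two closed curves with non-zero linking number and distance at least $1$ both have length at least $2\pi$. If both have length $2\pi$, they are unit circles, and each passes through the center of the other orthogonally to the other's plane.
\end{thm}

The second is due to Cantarella, Kusner and Sullivan \cite[Theorem 10]{CKS}. For thick links it is stated in \cite[Theorem 5.6]{B}.

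\begin{thm}\label{thm:cks}
Let $Q_1=0$, $Q_2=2$ and $Q_4=4$. A component of a thick link which has non-zero linking number with $d\in\{1,2,4\}$ other components has length at least $2\pi+Q_d$.
\end{thm}

The third is \cite[Proposition 5.4]{B}, which rests on the cone arguments of \cite{CKS,CH}.

\begin{thm}\label{thm:cone}
Let $C$ be a closed curve and let $K$ be the union of the segments from a point of $\conv(C)$ to the points of $C$. If $x,y\in K$ both have distance at least $\rho$ from $C$, then
$$\len(C)\ge2\pi\rho+2\|x-y\|.$$
\end{thm}

\section{Gordian split links of arbitrary depth exist}\label{sec:split}

As in \cite{CH,B}, we put a ring around the neck between two stoppers. Our stoppers are large blocks of chainmail in which every component attains the bound of Theorem~\ref{thm:cks}. They have no rope to give away, and a short ring cannot pass over them, however they are deformed.

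\subsection{A lower bound on the length needed to free a ring}

The \emph{linking graph} of a link has the components as vertices, with an edge for each non-zero linking number.

\begin{defin}
Let $R\ge1$. A set $\mathcal H$ of vertices of a graph is \emph{$R$-robust} if $|\mathcal H|\ge54R^3$ and, whenever at most $26R^2$ vertices are deleted from the graph, some connected piece of the remainder contains more than half of $\mathcal H$.
\end{defin}

\begin{prop}\label{prop:ring}
Let $L$ be a thick link with a component $C$ that is a round circle in a plane $\Pi$. Assume the following:
\begin{itemize}
\item $L\setminus C$ meets $\Pi$ only inside $C$,
\item the linking graph of $L\setminus C$ is connected,
\item this graph has $R$-robust sets $\mathcal H$ and $\mathcal H'$, whose members lie in the two opposite open half-spaces bounded by $\Pi$.
\end{itemize}
Then every path $(L_t)_{t\in[0,1]}$ of thick links from $L$ to a separated link has $\len(C_t)\ge R$ for some $t$.
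\end{prop}

For the proof we count how often each component has passed through the ring. Enlarge $C$ within $\Pi$ until it is wider than the rest of $L$, and then translate it orthogonally to $\Pi$, on the side of $\mathcal H$, beyond all other components. The reverse of this motion extends $(L_t)$ to a link homotopy on $[-1,1]$.

Call a component $A\ne C$ \emph{clear} at time $t$ if $A_t\cap\conv(C_t)=\emptyset$. This is an open condition on $t$, and every $A$ is clear at time $-1$. Given $t\in[0,1]$, let $\Sigma$ be the sphere obtained by capping off $(\R/\Z)\times[-1,t]$ with two disks. Let $\tau:\Sigma\to[-1,t]$ be the time coordinate, constant on each cap. Define $\gamma:\Sigma\to\R^3$ by $\gamma(\theta,s)=C_s(\theta)$ on the cylinder, and on the caps by coning $C_s$ to $C_s(0)$ for $s=-1,t$. If $A$ is clear at time $t$, put
$$n_t(A)=\deg\left(\Sigma\ni x\mapsto\frac{\gamma(x)-A_{\tau(x)}(0)}{\|\gamma(x)-A_{\tau(x)}(0)\|}\in S^2\right).$$
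By homotopy invariance of the degree, $n_t(A)$ is constant on any interval of times on which $A$ is clear.

\begin{lem}\label{lem:arnold}
If $A$ and $A'$ are clear at time $t$ and $\link(A,A')\ne0$, then $n_t(A)=n_t(A')$.
\end{lem}

\begin{proof}
On the space of triples of distinct points of $\R^3$, let $\omega_{ij}$ be the pullback of the generator of $H^2(S^2;\Z)$ under $(x_i-x_j)/\|x_i-x_j\|$. These classes satisfy the Arnold--Cohen relation \cite{Co}
$$\omega_{12}\omega_{23}+\omega_{23}\omega_{31}+\omega_{31}\omega_{12}=0.$$
Pull it back to $T^2\times\Sigma$ by $(\theta,\theta',x)\mapsto(A_{\tau(x)}(\theta),A'_{\tau(x)}(\theta'),\gamma(x))$. The three points are distinct because $A$ and $A'$ are clear at times $-1$ and $t$. The group $H^2(T^2\times\Sigma;\Z)$ has a basis $\alpha,\beta$ given by the two factors, and a class is determined by its restrictions to them. A map to $S^2$ which factors through an interval or a circle has degree zero. Therefore
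$$\omega_{12}=\pm\link(A,A')\,\alpha,\qquad\omega_{31}=n_t(A)\,\beta,\qquad\omega_{23}=-n_t(A')\,\beta.$$
Since $\beta^2=0$, the relation reads $\link(A,A')\,(n_t(A)-n_t(A'))\,\alpha\beta=0$.
\end{proof}

The rest is a majority argument of the kind used for width parameters of graphs.

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Suppose that $\len(C_t)<R$ for all $t\in[0,1]$. Fix $t$, and let $Z$ be the closed ball of radius $R$ about $C_t(0)$. It contains $\conv(C_t)$. Open balls of radius $\frac12$ centered on different components are disjoint. Comparing volumes, at most $(2R+1)^3\le27R^3$ components meet $Z$, and at most $(2R+1)^3-(2R-1)^3\le26R^2$ meet $\partial Z$.

Delete the components meeting $\partial Z$ from the linking graph. Some connected piece contains more than half of $\mathcal H$. Linked curves cannot lie on opposite sides of a sphere, so this piece lies entirely inside or entirely outside $Z$. It has more than $27R^3$ members, so it lies outside. By Lemma~\ref{lem:arnold}, more than half of the members of $\mathcal H$ are clear at time $t$ and have a common value $\nu(t)$ of $n_t$.

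Only one integer can have this property. At nearby times the same members are still clear and keep their values. Thus $\nu$ is locally constant, hence constant. In the same way $\mathcal H'$ gives a constant $\nu'$.

For $t=0$ the map $\gamma$ parametrizes the boundary of a solid cylinder which contains the members of $\mathcal H$ and not those of $\mathcal H'$. So $\nu=\pm1$ and $\nu'=0$. At time $1$ the link is separated. As the linking graph of $L\setminus C$ is connected, one of the two groups consists of $C$ alone. All other components are then clear, and Lemma~\ref{lem:arnold} gives $\nu=\nu'$. This is a contradiction.
\end{proof}

\subsection{Constructing the split links}

Let $P$ be a compact convex set in a plane. Its \emph{rim} in that plane is the curve of points at distance exactly $1$ from $P$. A rim is a convex $\mathcal C^{1}$ curve of curvature at most $1$, so a thick link made of rims is thickly embedded. The rims of a point, a unit segment and a unit square have lengths $2\pi+Q_1$, $2\pi+Q_2$ and $2\pi+Q_4$. These are building blocks of the tight links in \cite{CKS}. We assemble them into a three-dimensional block.

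Let $g\ge20$ be an integer, and put $a=1/\sqrt2$, $\Lambda=3+2a$ and $\Lambda'=5+2a$. For $1\le i,j\le g$ and $1\le l\le2g$, the \emph{site} $(i,j,l)$ is the point $(i\Lambda,j\Lambda,l\Lambda')$. Two \emph{lines} pass through each site. One is vertical. The other is parallel to the $x$-axis if $l$ is even and to the $y$-axis if $l$ is odd. The \emph{hub} of a site is the rim of the unit square whose corners lie on these lines at distance $a$ from the site.

Consider one of the four half-lines leaving a site, with arclength coordinate $t$. Let $E$ be the plane of the hub and $E'$ the orthogonal plane through the half-line. We add the following curves.
\begin{itemize}
\item If the half-line is horizontal and leads to another site, we add the rim of $[a+1,a+2]$ in $E'$.
\item If it is vertical and leads to another site, we add the rim of $[a+1,a+2]$ in $E'$ and the rim of $[a+3,a+4]$ in $E$.
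\item If it leads to no site, we add the rim of the point $a+1$ in $E'$.
\end{itemize}
Two neighboring sites prescribe the same curves between them, and we take these once. We call the added curves \emph{connectors}, and write $X_g$ for the union of all hubs and connectors. Each connector belongs to one line, and each hub belongs to two.

\begin{lem}\label{lem:mail}
The link $X_g$ is thick, and consecutive components on a line have linking number $\pm1$.
\end{lem}

\begin{proof}
Consecutive components lie in orthogonal planes through their line. In suitable coordinates $(t,y,z)$, the first is the rim in $\{y=0\}$ of a subset of $\{t\le0\}$ containing the origin. The second is the rim in $\{z=0\}$ of a subset of $\{t\ge1\}$ containing $(1,0,0)$. A point $v=(t,0,z)$ of the first has $t\le1$ and $\|v\|\ge1$. A point $w=(t',y,0)$ of the second has $t'\ge0$ and $\|w\|^2\ge2t'$. Hence
$$\|v-w\|^2=\|v\|^2+\|w\|^2-2tt'\ge1+2t'(1-t)\ge1.$$
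The second curve crosses the flat disk of the first only at the origin, so their linking number is $\pm1$.

The projections to a line of two non-consecutive components on it are at least $1$ apart. Now take two components with no common line. In each coordinate a hub extends at most $1+a$ from its site, and a connector stays within distance $1$ of its line. Since $\Lambda-2(1+a)=1$, a coordinate slab of width $1$ separates the two, unless both are connectors and their lines meet at a site.

In that case let $t,t'$ be the coordinates along the two lines, measured from the site. If the first connector is not next to the hub of that site, it lies in $|t|\ge a+2$, while the second lies in $|t|\le1$. The same applies with the roles exchanged. If both are next to the hub, they lie in $\{|t|\ge a,\ t'=0\}$ and $\{t=0,\ |t'|\ge a\}$. These sets are at distance $\sqrt2a=1$.
\end{proof}

\begin{lem}\label{lem:robust}
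The set of hubs is $\frac g{20}$-robust in the linking graph of $X_g$.
\end{lem}

\begin{proof}
Let $R=g/20$. There are $2g^3\ge54R^3$ hubs. We use a standard routing argument. Join the hub at $(i,j,l)$ to the hub at $(i',j',l')$ as follows, where $l\in\{2p-1,2p\}$. Go vertically to level $2p$, then in the $x$-direction to $i'$, vertically to level $2p-1$, in the $y$-direction to $j'$, and vertically to level $l'$. Some of these five stages may be stationary.

There are $4g^6$ routes, and at most $4g^4$ of them use a given line in a given stage. A horizontal line can be used in only one stage and a vertical line in only three. So each component lies on at most $16g^4$ routes. Deleting at most $26R^2$ components destroys at most $416R^2g^4<2g^6$ routes. More than half of the routes survive, so some hub remains joined to more than half of all hubs.
\end{proof}

Choose a site with $i=g$ and $l$ even, and let $t$ be the coordinate along its half-line in the positive $x$-direction. Then $X_g\subseteq\{t\le a+2\}$. Let $X_g'$ be the mirror image of $X_g$ in the plane $\Pi=\{t=a+3\}$. Replace the circular connector on the chosen half-line and its mirror image by a single curve $M$, the rim of $[a+1,a+5]$ in their common plane. Finally, let $C$ be the circle of radius $2$ in $\Pi$ centered on the half-line. Call the resulting link $L_g$.

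\begin{thm}\label{thm:split}
The link $L_g$ is thickly embedded, and $\len(L_g)$ lies between two positive constant multiples of $g^3$. Every path of thick links from $L_g$ to a separated link has height greater than
$$\len(L_g)+\frac g{20}-19.$$
There is an isotopy through thickly embedded links, of height $\len(L_g)+O(g)$, from $L_g$ to a separated link.
\end{thm}

\begin{proof}
The proof of Lemma~\ref{lem:mail} applies to $M$ as a connector of either block. All other components of the blocks are at distance at least $1$ from $\Pi$, and $M$ stays within distance $1$ of the axis of $C$. So $L_g$ is a thick link of rims and is thickly embedded. Its number of components is comparable to $g^3$, and each has length between $2\pi$ and $2\pi+8$. To split it, enlarge $C$ in $\Pi$ to radius $O(g)$ and translate it past one of the blocks.

Each component of $L_g\setminus C$ has $d\in\{1,2,4\}$ neighbors along lines. Let $\ell_0$ be the sum of $2\pi+Q_d$ over these components. All of them have length exactly $2\pi+Q_d$, except $M$, which is longer by $6$. Hence
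$$\len(L_g)=\ell_0+6+4\pi<\ell_0+19.$$
Along any path of thick links starting at $L_g$, Theorem~\ref{thm:cks} shows that the components other than $C$ have total length at least $\ell_0$. The routes in Lemma~\ref{lem:robust} do not use the circular connectors, so the hubs of each block form a $\frac g{20}$-robust set in $L_g\setminus C$. If the path ends at a separated link, Proposition~\ref{prop:ring} gives a time with $\len(C_t)\ge g/20$. The total length at that time is at least $\ell_0+g/20$.
\end{proof}

\section{Deep local minima exist in every link homotopy class with at least \texorpdfstring{$2$}{2} components}\label{sec:classes}

\subsection{Frames -- the idea}

Bauermeister's Gordian unlink \cite[Section 7]{B} runs along six unit circles, three for each component. He proves local minimality by marking points of smallest diameter on the strands through each center, and comparing the cost of surrounding these points with the saving from breaking loops at them. We borrow both the six circles and this comparison.

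His argument concerns links that are uniformly close to an explicit one. We need to attach an arbitrary link, whose tight shape is unknown and which may pull some strands far from the circles. We therefore let two components run about $k$ times around each circle, and only require that \emph{some} rope stays near each point of each circle. Each component then spells a word in a free group, recording its passages through the three circles of the other. These words force the length to be at least $12\pi k$. If the length exceeds this by at most $\eps k$, then the shortest of the $k$ turns around each circle is almost round, so rope does stay near six circles. The words are thus preserved. The spare length $\eps k$ pays both for the attached link and for exponentially many different words.

\subsection{Frames -- the details}

Throughout, indices of circles lie in $\Z/6$, and $e_i=(-1)^{i+1}$.

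\begin{defin}\label{def:frame}
A \emph{frame} is a tuple $\Gamma=(K_1,\dots,K_6)$ of oriented unit circles such that circles of opposite parity have distance at least $1$ and
\begin{equation}\label{eq:links}
\link(K_i,K_{i+1})=e_i,\qquad\link(K_i,K_{i+3})=0.
\end{equation}
We write $z_i$, $n_i$ and $D_i$ for the center, positive unit normal and flat disk of $K_i$. The unions of the odd and of the even circles are $\Gamma^\od$ and $\Gamma^\ev$.
\end{defin}

An example is given in Subsection~\ref{sec:examples}. We topologize frames by their centers and normals. By Theorem~\ref{thm:gehring}, the circles $K_{i\pm1}$ pass through $z_i$ tangent to $n_i$. In particular $\|z_i-z_{i+1}\|=1$. A limit of frames is a frame, so the set of frames modulo translation is compact.

We have $z_i\ne z_{i+2}$. Otherwise $K_{i+1}$ would be orthogonal to both $D_i$ and $D_{i+2}$ at their common center, so $K_i$ and $K_{i+2}$ would coincide as sets. But $K_{i-1}$ links the first and not the second. By compactness we can fix $r\in(0,\frac1{10}]$ such that $\|z_i-z_{i+2}\|>6r$ in every frame. Also, $K_{i-1}$ and $K_{i+1}$ are distinct circles tangent at $z_i$, so
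\begin{equation}\label{eq:touch}
K_{i-1}\cap K_{i+1}=\{z_i\}.
\end{equation}

Let $h_j(x)=\langle x-z_j,n_j\rangle$. The \emph{gate} of $K_j$ is the convex set
$$G_j=\{x:\|x-z_j\|\le3r,\ |h_j(x)|\le r\}.$$
Gates of the same parity are disjoint. Put $\Omega^\ev=\{x:\dist(x,\Gamma^\ev)\ge1-2r\}$. A point of $G_j$ with $\|x-z_j\|=3r$ has squared distance at most
$$1-2\sqrt8\,r+9r^2<(1-2r)^2$$
from $K_j$. So $\Omega^\ev$ meets the boundary of an even gate only in the interiors of its two flat faces.

Consider a wedge of three copies of $\R/\Z$, named $y_2,y_4,y_6$. Define a map $f_\Gamma$ from $\Omega^\ev$ to this wedge by sending $x\in G_j$ to the point $(h_j(x)+r)/2r$ of $y_j$ for even $j$, and all other points to the vertex. By the previous paragraph, $f_\Gamma(x)$ is jointly continuous in $\Gamma$ and $x$.

\begin{defin}
The \emph{word} of a closed curve $A$ in $\Omega^\ev$ is the free homotopy class of $f_\Gamma\circ A$, written as a cyclically reduced cyclic word in $y_2,y_4,y_6$. The set $\Omega^\od$ and words in $y_1,y_3,y_5$ are defined in the same way.
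\end{defin}

The preimage of the midpoint of $y_j$ is the part of $D_j$ in the domain of $f_\Gamma$. Hence the exponent sum of $y_j$ in the word of a curve is its linking number with $K_j$.

For $\rho<\frac12$, we say that a closed curve \emph{follows} an oriented unit circle $K$ \emph{within $\rho$} if it lies in $N_\rho(K)$ and is homotopic to $K$ there. We now choose the constants of the proof. None of them depends on the link.

\begin{lem}\label{lem:constants}
There are positive constants $\eta<r/2$, $\sigma$, $\delta=\min(\eta,\sigma/4)$ and $\eps\le\delta/8$ with the following properties.
\begin{enumerate}
\item[(a)] Let $\Gamma,\Gamma'$ be frames such that each $K_i'$ follows $K_i$ within $2\eta$. Then a closed curve lying in $\Omega^\ev$ for both frames has the same word for both. The same holds for $\Omega^\od$.
\item[(b)] Let $\Gamma$ be a frame and $\lambda$ a closed curve of length at most $2\pi+\sigma$. Suppose that $\dist(\lambda,K_{i\pm1})\ge1-\sigma$ and $\link(\lambda,K_{i\pm1})=\link(K_i,K_{i\pm1})$ for both signs. Then $\lambda$ follows $K_i$ within $\eta$.
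\item[(c)] Let $\lambda_1,\dots,\lambda_6$ be closed curves of length at most $2\pi+8\eps$. Suppose that those of opposite parity are at distance at least $1-2\eps$ and have the linking numbers \eqref{eq:links}. Then they follow the circles of some frame within $\delta/4$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For small $\eta$ the centers and normals of $\Gamma'$ are close to those of $\Gamma$. The map $f_\Gamma(x)$ is jointly continuous and constant outside the gates, and frames modulo translation form a compact set. So for small $\eta$ the maps $f_\Gamma$ and $f_{\Gamma'}$ differ by less than $\frac14$ on their common domain. They are homotopic there along shortest paths.

(b) Suppose no $\sigma$ works, and take counterexamples with $\sigma\to0$, translated so that $z_i=0$. The curves meet $D_{i+1}$, so they stay in a bounded set. Parametrize them at constant speed and pass to a subsequence along which frames and curves converge uniformly. By Theorem~\ref{thm:gehring}, the limit curve is a unit circle, and both $K_{i-1}$ and $K_{i+1}$ pass through its center orthogonally to its plane. By \eqref{eq:touch} it is $K_i$, and the linking numbers determine its orientation. Late terms of the sequence are therefore not counterexamples.

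(c) Take counterexamples with $\eps\to0$. Consecutive curves are linked, so after translation all six stay in a bounded set. As in (b), a subsequence converges uniformly. By Theorem~\ref{thm:gehring} the limit consists of six unit circles. They form a frame, which is again a contradiction.
\end{proof}

\begin{defin}
Let $(A,B)$ be a thick link. A frame $\Gamma$ is \emph{$\rho$-covered} by $(A,B)$ if $\Gamma^\od\subseteq N_\rho(A)$ and $\Gamma^\ev\subseteq N_\rho(B)$.
\end{defin}

We do not require $A$ and $B$ to stay near $\Gamma$. If $\Gamma$ is $\delta$-covered, thickness gives
\begin{equation}\label{eq:far}
\dist(A,\Gamma^\ev)\ge1-\delta,\qquad\dist(B,\Gamma^\od)\ge1-\delta.
\end{equation}
So $A$ has a word in the even letters and $B$ has a word in the odd letters. Put
$$u_i=y_{i+1}^{\,e_i}\,y_{i-1}^{-e_i}.$$
The exponents in $u_i$ are the linking numbers of $K_i$ with $K_{i+1}$ and $K_{i-1}$.

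\begin{defin}
Let $k\ge1$. A pair $(v,w)$ of cyclically reduced cyclic words is \emph{$k$-heavy} if $v$ contains $u_1^{k+1},u_3^{k+1},u_5^{k+1}$ as disjoint subwords and $w$ contains $u_2^{k+1},u_4^{k+1},u_6^{k+1}$ as disjoint subwords.
\end{defin}

The next proposition is the main step. Its point is that $\delta$ improves to $\delta/2$.

\begin{prop}\label{prop:main}
Let $\Gamma$ be $\delta$-covered by a thick link $(A,B)$, and let the resulting pair of words be $k$-heavy. Then $\len(A)+\len(B)\ge12\pi k$. If moreover
\begin{equation}\label{eq:budget}
\len(A)+\len(B)\le(12\pi+\eps)k,
\end{equation}
then some frame $\Gamma'$ is $\frac\delta2$-covered by $(A,B)$ and gives the same pair of words, and $\conv(A)\cap\conv(B)\ne\emptyset$.
\end{prop}

\begin{proof}
\textbf{Step 1: Passages and marks.} Write the word of $A$ as $x_1\cdots x_N$, starting at the beginning of one of its three distinguished subwords. Lift the periodic path $f_\Gamma\circ A$ to the universal covering tree of the wedge. One period acts by a deck transformation whose axis spells this word repeatedly. The lift runs from one end of the axis to the other, so it visits every point of the axis. Choose a period during which it runs from the first to the last vertex of a string of axis edges $E_1,\dots,E_N$ labelled $x_1,\dots,x_N$.

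Let $b_m$ be the first time in this period at which the lift reaches the end of $E_m$. Let $a_m$ be the last earlier time at which it is at the start of $E_m$. The intervals $(a_m,b_m)$ are disjoint and in order, and on $(a_m,b_m)$ the lift lies in the interior of $E_m$. If $x_m=y_j^{\pm1}$, the arc $A|_{[a_m,b_m]}$ therefore lies in $G_j$ and joins its two flat faces. We call it a \emph{passage} through $G_j$. In the same way we fix one passage of $B$ through an odd gate for each letter of its word.

For each $j$, choose one \emph{mark} on every passage through $G_j$, so that the diameter $q_j$ of the set of these marks is as small as possible. Every such passage meets $D_j$, and by \eqref{eq:far} it does so within distance $\delta$ of $z_j$. Hence
$$q_j\le2\delta.$$

\textbf{Step 2: Loops.} The subword $u_i^{k+1}$ contains the letter $y_{i+1}^{e_i}$ exactly $k+1$ times. The corresponding marks cut out $k$ consecutive arcs, of $A$ if $i$ is odd and of $B$ if $i$ is even. Close each arc by the chord between its endpoints, and call the result a \emph{loop of type $i$}. The $6k$ arcs have disjoint parameter intervals, apart from endpoints.

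The chord of a loop $\lambda$ of type $i$ lies in $G_{i+1}$ and has length at most $q_{i+1}$. A point at distance at least $1$ from both its ends has distance at least $(1-q_{i+1}^2/4)^{1/2}$ from the chord. So $\lambda$ has distance at least $1-q_{i+1}^2/4$ from the other component. Its distance from the circles of parity opposite to $i$ is thus at least $1-\delta^2-\delta\ge1-2\delta$, and it has a word. The arc lifts to a path from an edge $E_m$ to $E_{m+2}$, and the chord continues this lift inside $E_{m+2}$. So the word of $\lambda$ is $u_i$. As $2\delta\le\sigma$, Lemma~\ref{lem:constants}(b) gives
\begin{equation}\label{eq:short}
\len(\lambda)\le2\pi+\sigma\quad\Longrightarrow\quad\lambda\text{ follows }K_i\text{ within }\eta.
\end{equation}

\textbf{Step 3: Every loop $\lambda$ of type $i$ satisfies}
\begin{equation}\label{eq:loop}
\len(\lambda)\ge2\pi+2q_i-\tfrac12q_{i+1}.
\end{equation}
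This is clear if $\len(\lambda)>2\pi+\sigma$, because $2q_i\le4\delta\le\sigma$. Otherwise $\lambda$ follows $K_i$ within $\eta$. Its cone from a point of $\conv(\lambda)$ then lies in the convex set $N_\eta(D_i)$.

A passage through $G_i$ ends in the planes $h_i=\pm r$, and $r>\eta$. So it can be closed up by an arc avoiding $N_\eta(D_i)$. The resulting closed curve avoids $N_\eta(K_i)$ and has linking number $\pm1$ with $K_i$, hence with $\lambda$. It must meet the cone, and it can do so only on the passage.

Choose such an intersection point on every passage through $G_i$. By minimality of $q_i$, two of these points are at least $q_i$ apart. They lie on the other component, so Theorem~\ref{thm:cone} gives
$$\len(\lambda)\ge2\pi\left(1-\tfrac14q_{i+1}^2\right)+2q_i.$$
Since $\pi q_{i+1}\le1$, this proves \eqref{eq:loop}.

\textbf{Step 4: Summation.} Let $\lambda_i$ be a shortest loop of type $i$, and let $q=\sum_iq_i$. Removing the chords and using \eqref{eq:loop}, we obtain
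\begin{equation}\label{eq:sum}
\len(A)+\len(B)\ge k\Big(\sum_i\len(\lambda_i)-q\Big)\ge k\left(12\pi+\tfrac12q\right).
\end{equation}
This proves the first claim.

\textbf{Step 5: The new frame.} Assume \eqref{eq:budget}. Then \eqref{eq:sum} gives $q\le2\eps$ and $\sum_i\len(\lambda_i)\le12\pi+3\eps$. By \eqref{eq:loop} each $\lambda_i$ has length at least $2\pi-\eps$. So each has length at most $2\pi+8\eps\le2\pi+\sigma$. By \eqref{eq:short}, $\lambda_i$ follows $K_i$ within $\eta$, and the six loops have the linking numbers \eqref{eq:links}. In particular $\lambda_1\subseteq\conv(A)$ links $\lambda_2\subseteq\conv(B)$, so these convex hulls meet.

Each $\lambda_i$ lies within $q/2\le\eps$ of its own component. Loops of opposite parity are therefore at least $1-2\eps$ apart. By Lemma~\ref{lem:constants}(c), the $\lambda_i$ follow the circles $K_i'$ of a frame $\Gamma'$ within $\delta/4$. The nearest-point projection $\lambda_i\to K_i'$ has degree one, so it is onto, and it moves points by at most $\delta/4$. Since $\delta/4+\eps\le\delta/2$, the frame $\Gamma'$ is $\frac\delta2$-covered by $(A,B)$. Moving $\lambda_i$ linearly to its projection shows that $K_i'$ follows $K_i$ within $\eta+\delta/4\le2\eta$. By Lemma~\ref{lem:constants}(a), the two frames give the same words.
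\end{proof}

A link may cover several frames, so we record all of them. Let $W_k(A,B)$ be the set of $k$-heavy pairs of words given by frames that are $\delta$-covered by $(A,B)$. It is unchanged by translating the pair and by monotone reparametrization.

\begin{cor}\label{cor:invariant}
If two thick links satisfy \eqref{eq:budget} and have distance at most $\delta/2$, they have the same set $W_k$. Moreover, there is a universal $c_0$ such that $|W_k(A,B)|\le c_0k$ whenever \eqref{eq:budget} holds.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:main}, each element of $W_k(A,B)$ comes from a $\frac\delta2$-covered frame $\Gamma'$. This frame is $\delta$-covered by the nearby link $(A',B')$. The linear homotopy from $A$ to $A'$ stays at distance at least $1-\delta$ from the even circles of $\Gamma'$, so it preserves the word. The same holds for $B$. Thus $W_k(A,B)\subseteq W_k(A',B')$, and the reverse inclusion follows by symmetry.

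The curve $A$ is covered by $O(k)$ unit balls. All centers of a $\delta$-covered frame lie within bounded distance of one of these balls. So the $\delta$-covered frames can be divided into $O(k)$ sets in each of which corresponding centers and normals differ by at most $\eta$. By Lemma~\ref{lem:constants}(a), each set contributes at most one pair of words.
\end{proof}

\subsection{Local minima in every class}\label{sec:examples}

We first describe the circles of \cite{B} as a frame. Let $z_1,z_3,z_5$ be the vertices, in counterclockwise order, of a horizontal equilateral triangle $\Delta$ of side $2$. We center $\Delta$ at the origin and put $z_1$ on the positive $x$-axis. For odd $i$, let $K_i$ be the horizontal unit circle about $z_i$, with $n_i$ pointing up. For even $i$, let $K_i$ be the vertical circle with diameter $z_{i-1}z_{i+1}$, with $n_i$ pointing into $\Delta$.

The point of an even circle nearest to a given point in the plane of $\Delta$ is a vertex of $\Delta$. So circles of opposite parity have distance at least $1$. For odd $i$, the circle $K_i$ enters $\Delta$ at $z_{i+1}$, leaves it at $z_{i-1}$, and misses the plane of $K_{i+3}$. This gives \eqref{eq:links}. Read from a point outside $\Delta$, an odd circle $K_i$ spells $u_i$. Read from its top, an even circle $K_i$ also spells $u_i$. Explicitly,
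\begin{align*}
u_1&=y_2y_6^{-1},&u_3&=y_4y_2^{-1},&u_5&=y_6y_4^{-1},\\
u_2&=y_3^{-1}y_1,&u_4&=y_5^{-1}y_3,&u_6&=y_1^{-1}y_5.
\end{align*}
For $k,m\ge1$ and $s\in\{1,2\}^m$, put
$$v_s=u_1^{k+1}u_3^{k+1}u_5^{k+1}\prod_{p=1}^m\left(u_1^{s_p}u_3u_5\right),\qquad w=u_2^{k+1}u_4^{k+1}u_6^{k+1}.$$
No cancellation occurs in $u_iu_i$ or $u_iu_{i+2}$. So these words are cyclically reduced and $(v_s,w)$ is $k$-heavy. The $2^m$ cyclic words $v_s$ are distinct: their positive letters determine the cyclic sequence of factors $u_i$, and the only repeated run of $u_3$ fixes its starting point.

\begin{lem}\label{lem:realize}
There is a universal $c_1$ such that the following holds. For each link homotopy class $\mathcal L$ with at least two components there is a constant $c_{\mathcal L}$ such that, for all $k$, $m$ and $s$, the class contains a thick link $L_s$ with
$$\len(L_s)\le12\pi k+c_1m+c_{\mathcal L}$$
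whose first two components $0$-cover the frame above and have the words $(v_s,w)$.
\end{lem}

\begin{proof}
Let $a=z_1+(1,0,0)\in K_1$, and let $b$ be the top of $K_4$. For odd $i$, fix a path $t_i$ from $a$ to the outermost point of $K_i$, running along the arcs of the odd circles outside $\Delta$. For even $i$, fix a path $t_i$ from $b$ to the top of $K_i$, running along upper semicircles. These paths use only the half $h_j\le0$ of each even gate and the half $h_j\ge0$ of each odd gate, respectively. So they contribute no letters.

Realize each run $u_i^N$ in $v_s$ and $w$ by following $t_i$, going $N$ times around $K_i$, and returning along $t_i$. This gives closed curves $A_s$ and $B$, with images $\Gamma^\od$ and $\Gamma^\ev$ and words $v_s$ and $w$. Their total length is at most $12\pi k+c_1(m+1)$. As cycles, $A_s$ is a sum of odd circles and $B=(k+1)(K_2+K_4+K_6)$. By \eqref{eq:links}, $\link(A_s,B)=0$.

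Let $\alpha$ be the segment from $a$ to $(10,0,0)$, and let $\beta$ be the vertical segment from $b$ up to height $10$. Choose a smooth thick link $X\in\mathcal L$ which meets the ball of radius $21$ about the origin in just two chords parallel to the $y$-axis. One chord belongs to the first component and passes through the far end of $\alpha$. The other belongs to the second component and passes through the far end of $\beta$. Such an $X$ is obtained by dilating any smooth representative and pulling a finger of each of the first two components into empty space.

Insert into the first component a detour along $\alpha$, around $A_s$, and back. Do the same in the second component with $\beta$ and $B$. Call the result $L_s$. Comparing $x$-coordinates gives $\dist(\alpha,\Gamma^\ev)\ge1$. Comparing heights gives $\dist(\beta,\Gamma^\od\cup\alpha)\ge1$. The remaining new distances are larger, so $L_s$ is thick. The added pieces miss the relevant gates and have length independent of $k$, $m$ and $s$.

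In the ball of radius $20$, the link $L_s$ is a two-strand string link, possibly with self-intersections, of linking number $\link(A_s,B)=0$. Two-strand string links are classified up to link homotopy relative to their endpoints by their linking number \cite{HL}. Hence $L_s$ is link homotopic to $X$.
\end{proof}

\begin{thm}\label{thm:classes}
There is a universal $c>0$ such that the following holds for every link homotopy class $\mathcal L$ with at least two components. For all sufficiently large $\ell$ there is a set of at least $e^{c\ell}$ thick links in $\mathcal L$, with lengths in $[\ell/2,\ell]$, such that:
\begin{itemize}
\item each is a sink and a non-global local minimum for ropelength,
\item no two are joined by a path of thick links of height at most $(1+c)\ell$, so any two form a Gordian pair,
\item along any path of thick links of height at most $(1+c)\ell$ starting at one of them, the convex hulls of the first two components always meet.
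\end{itemize}
\end{thm}

\begin{proof}
Put $k=\lfloor\ell/(12\pi+\eps/2)\rfloor$ and $m=\lfloor\eps k/(4c_1)\rfloor$. For large $\ell$, the links of Lemma~\ref{lem:realize} satisfy $\len(L_s)\le(12\pi+\eps/2)k\le\ell$. Both $k$ and $m$ are asymptotically proportional to $\ell$. So there is a universal $c>0$ such that, for large $\ell$,
\begin{equation}\label{eq:c}
(12\pi+\eps)k\ge(1+c)\ell,\qquad\frac{2^m}{c_0k}\ge e^{c\ell}.
\end{equation}

Let $\mathcal X$ be the set of thick links in $\mathcal L$ of length at most $(12\pi+\eps)k$. For $L\in\mathcal X$, let $W(L)$ be the set $W_k$ of its first two components. By Corollary~\ref{cor:invariant}, $W$ agrees on links of $\mathcal X$ at distance at most $\delta/2$. In particular it is constant along paths in $\mathcal X$. Since $(v_s,w)\in W(L_s)$ and $|W(L_s)|\le c_0k$, the links $L_s$ realize at least $e^{c\ell}$ different non-empty values of $W$.

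Fix one such value $V$. We claim that length attains its minimum on $\mathcal X_V=\{L\in\mathcal X:W(L)=V\}$. The first two components of a link in $\mathcal X_V$ have distance at most $1+2\delta<2$, because they $\delta$-cover a frame. So Lemma~\ref{lem:normal} normalizes a minimizing sequence within $\mathcal X_V$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a thick link $M_V$. Its length is at most the infimum, by lower semicontinuity. It is close to late terms of the sequence, so it lies in $\mathcal L$ and has $W(M_V)=V$. This proves the claim.

Proposition~\ref{prop:main} gives $12\pi k\le\len(M_V)\le\ell$. For large $\ell$ the lower bound exceeds both $\ell/2$ and the length of a fixed thick link in $\mathcal L$. So $M_V$ is not a global minimum.

A shorter thick link within distance $\delta/2$ of $M_V$ would lie in $\mathcal X_V$, which is impossible. So $M_V$ is a local minimum. By \eqref{eq:c}, a path of thick links of height at most $(1+c)\ell$ starting at $M_V$ stays in $\mathcal X$, and hence in $\mathcal X_V$. It reaches no shorter link, so $M_V$ is a sink. It also reaches no $M_{V'}$ with $V'\ne V$. The statement about convex hulls follows from Proposition~\ref{prop:main}, since $V\ne\emptyset$.
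\end{proof}

Applying the last statement to the class of the unlink gives the following.

\begin{cor}\label{cor:unlink}
There are arbitrarily long thick links $L$ in the link homotopy class of the $2$-component unlink such that every path of thick links from $L$ to a separated link has height greater than $(1+c)\len(L)$.
\end{cor}

Finally we show that there cannot be more than exponentially many wells of this depth.

\begin{prop}\label{prop:count}
For every $c>0$ there is $c'>0$ such that the following holds for every $n$ and all sufficiently large $\ell$. Among more than $e^{c'\ell}$ thick $n$-component links of length at most $\ell$, some two are joined by a path of thick links of height at most $(1+c)\ell$.
\end{prop}

\begin{proof}
Define $\theta$ by $(1+c)(1-6\theta)=1$, and normalize the links by Lemma~\ref{lem:normal}. For each component $C_i$, record the number $N_i=\lfloor\len(C_i)/\theta\rfloor+1$. Also record which cubes of a grid of mesh $\theta$ contain the points $C_i(j/N_i)$, $0\le j<N_i$. For fixed $n$, the numbers $N_i$ and the first cubes can be chosen in polynomially many ways in $\ell$. Each later cube can be chosen in at most $125$ ways. So for large $\ell$ there are at most $e^{c'\ell}$ records, where $c'=1+(\log125)/\theta$.

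Two links with the same record have distance at most $3\theta$. The linear interpolation between them has length at most $\ell$, and its components stay at least $1-6\theta$ apart. Dilate the first link gradually by the factor $1+c$, interpolate to the dilated second link, and shrink back. This is the required path.
\end{proof}

\end{document}
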